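# Ramified realisability and ramified truth: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayashi and Leigh proved that ramified classical realisability, with either a reflection rule or an empty pole, has the same arithmetical theorems as ramified truth. We give a short, self-contained proof of this theorem and of its unramified version. The main new step translates "$A$ is true" by a statement about all but finitely many iterates of the realisability translation of $A$. This replaces a reflexive induction along the hierarchy by an ordinary induction on formulas. No provability predicate or well-ordering proof is needed.

## 1. Introduction

Hayashi and Leigh [1] axiomatised Krivine's classical realisability [5] over Peano arithmetic and proved the following. Here $\mathcal L$ is the language of arithmetic, and the theories are defined in Section 2.

**Theorem 1.** *For every ordinal notation $\gamma$, the theories $\mathsf{RR}^+_{<\gamma}$, $\mathsf{RR}^\emptyset_{<\gamma}$ and $\mathsf{RT}_{<\gamma}$ have the same $\mathcal L$-theorems.*

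**Theorem 2.** *The theories $\mathsf{CR}^+$, $\mathsf{CR}^\emptyset$ and $\mathsf{CT}$ have the same $\mathcal L$-theorems.*

It is known that for $\gamma=\omega^\lambda\geq\omega$ the $\mathcal L$-theorems of $\mathsf{RT}_{<\gamma}$ are those of $\mathsf{PA}+\mathsf{TI}({<}\varphi(1+\lambda)0)$ [6, Theorem 4.4]. Exactly as in [1], Theorem 1 transfers this description to the two realisability theories. Our proofs of Theorems 1 and 2 do not use it.

**The previous proofs.** To my knowledge, the proofs of Hayashi and Leigh are the only ones in the literature. Their lower bounds in Theorem 1 have three main ingredients:

- a self-realisability theorem for $\mathsf{RR}^\emptyset_{<\gamma}$, partly imported from [2];
- a formalisation of that theorem one level higher, using a provability predicate;
- a lemma that translated sentences are equivalent to their own realisability, formalised in $\mathsf{PA}$ and proved by Schmerl's reflexive induction [9].

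For Theorem 2 they realise a well-ordering proof for each ordinal below $\varepsilon_{\varepsilon_0}$ and invoke the ordinal analysis of $\mathsf{CT}$.

**What is new.** Two ideas replace all of these steps.

1. We read the realisability axioms as the axioms of a truth theory $\mathsf U$. Most realisability axioms then say that the two sides of an axiom of $\mathsf U$ have the same refuters. So $\mathsf U$ is realised by a single, unformalised soundness argument (Lemma 4).
2. We define ramified truth in $\mathsf U$ by a translation whose atomic clause is invariant under a shift. Its verification needs no induction on levels (Lemma 3).

The other ingredients are known, and are proved here in the form needed. That an empty pole gives truth goes back to Krivine. The upper-bound translation (Lemmas 1(b) and 2) is that of [1], factored through $\mathsf U$. The soundness argument is Krivine's adequacy lemma, in the sequent-calculus style of Curien and Herbelin [3] and Munch-Maccagnoni [7]. The device of using "all but finitely many" to give a sequence of sentences a common truth value appears in Schlenker's work on Yablo's paradox [8].

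## 2. Definitions

### Conventions

The language $\mathcal L$ has $=,\to,\forall,0$ and symbols for all primitive recursive functions. The formula $\bot$ is $0=1$, and the other connectives are defined classically. Primitive recursive conditions are written as equations. Every theory contains $\mathsf{PA}$, with induction for its whole language.

We write $\langle x,y\rangle$ for pairing, $(x)_0,(x)_1$ for the projections, and $e\cdot m\simeq n$ for Kleene application. Expressions are identified with their codes, corners delimit quoted expressions, and $\bar n$ is the numeral of $n$. The $\Sigma_1$ formula $\mathrm{Eq}(s,t)$ says that $s,t$ are closed terms with the same value. We use freely that $\mathsf{PA}$ verifies elementary syntax and the evaluation of closed terms. We also use two standard tools.

- **The s-m-n theorem.** For each $\mathcal L$-term $c$ and variable $b$ there is an $\mathcal L$-term $\lambda b.c$, in the other variables of $c$, with $\mathsf{PA}\vdash(\lambda b.c)\cdot b\simeq c$.
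- **The primitive recursion theorem** [4]. For each primitive recursive $G$ there is a function symbol $\pi$ with $\mathsf{PA}\vdash\pi(x)=G(\ulcorner\pi\urcorner,x)$. Thus a translation of formulas may write its own function symbol into its output.

Levels are ordinal notations. Their ordering is primitive recursive and provably transitive. Fix $\gamma$. The letters $\alpha<\beta<\gamma$ denote externally given levels, whereas $\delta$ is a quantified variable over levels. We usually omit the subscript ${<}\gamma$ from theories.

Let $\mathcal T_\beta$ be the set of sentences of $\mathcal L$ extended by unary predicates $\mathrm{Tr}_\delta$ for $\delta<\beta$. Let $\mathcal R_\beta$ be the set of sentences of $\mathcal L$ extended by a unary predicate $x\in\mathsf P$ (the *pole*) and binary predicates $F_\delta$ ("refutes") and $T_\delta$ ("realises") for $\delta<\beta$.

Write $S\leq S'$ if every $\mathcal L$-theorem of $S$ is a theorem of $S'$. We say that $S'$ *defines* $S$ if substituting suitable formulas for the non-arithmetical predicates of $S$ turns its axioms into theorems of $S'$. This implies $S\leq S'$. Induction axioms need no checking, since they translate into induction axioms.

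### Truth

A formula $V(x)$, possibly with parameters, is *compositional* on the sentences of a language if the following hold, universally quantified over that language:

$$
\begin{array}{ll}
\text{(C1)} & \mathrm{Eq}(s,t)\to\big(V(A(s))\leftrightarrow V(A(t))\big),\\
\text{(C2)} & V\ulcorner\bar x=\bar y\urcorner\leftrightarrow x=y,\\
\text{(C3)} & V\ulcorner A\to B\urcorner\leftrightarrow\big(V(A)\to V(B)\big),\\
\text{(C4)} & V\ulcorner\forall v\,A\urcorner\leftrightarrow\forall x\,V(A(\bar x)).
\end{array}
$$

Such a $V$ commutes with the defined connectives and allows closed terms to be replaced by the numerals of their values. By induction on the number of logical symbols, it is invariant under renaming bound variables.

Consequently, **$V\circ\pi$ is compositional** whenever $\pi$ is a translation that fixes equations, commutes with $\to$ and $\forall$, adds no free variables, and commutes with substitution up to renaming bound variables.

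The theory $\mathsf{RT}$ says that each $\mathrm{Tr}_\beta$ is compositional on $\mathcal T_\beta$, and that

$$
\begin{array}{lll}
\text{(T5)} & \mathrm{Tr}_\beta\ulcorner\mathrm{Tr}_\delta(\bar A)\urcorner\leftrightarrow\mathrm{Tr}_\beta(A) & (\delta<\beta,\ A\in\mathcal T_\delta),\\
\text{(T6)} & \mathrm{Tr}_\beta\ulcorner\mathrm{Tr}_\alpha(\bar A)\urcorner\leftrightarrow\mathrm{Tr}_\alpha(A) & (A\in\mathcal T_\alpha).
\end{array}
$$

### Realisability

Following [1], the primitive recursion theorem gives formulas $a\in\|A\|$ and $a\in|A|$, together with function symbols $f,r$ satisfying

$$f(n,A)=\ulcorner\bar n\in\|A\|\urcorner,\qquad r(n,A)=\ulcorner\bar n\in|A|\urcorner .$$

**Throughout, $(X,g)$ stands for either $(F,f)$ or $(T,r)$.** The defining clauses are

$$
\begin{aligned}
a\in\|Q\| &:\equiv Q\to a\in\mathsf P \qquad(Q\text{ of the form }s=t\text{ or }s\in\mathsf P),\\
a\in\|s\,X_\delta\,t\| &:\equiv a\,F_\delta\,g(s,t),\\
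a\in\|A\to B\| &:\equiv (a)_0\in|A|\ \wedge\ (a)_1\in\|B\|,\\
a\in\|\forall v\,A\| &:\equiv (a)_1\in\|A((a)_0)\|,\\
a\in|A| &:\equiv \forall b\,\big(b\in\|A\|\to\langle a,b\rangle\in\mathsf P\big).
\end{aligned}
$$

These constructions commute with substitution up to renaming bound variables. If $A\in\mathcal R_\delta$, then $g(n,A)\in\mathcal R_\delta$.

The theory $\mathsf{RR}$ has the following axioms. In (R0)–(R4), sentences range over $\mathcal R_\beta$.

$$
\begin{array}{ll}
\text{(P)} & e\cdot m\simeq n\ \wedge\ n\in\mathsf P\ \to\ \langle e,m\rangle\in\mathsf P,\\
\text{(R0)} & a\,T_\beta\,A\leftrightarrow\forall b\,(b\,F_\beta\,A\to\langle a,b\rangle\in\mathsf P),\\
\text{(R1)} & \mathrm{Eq}(s,t)\to\big(a\,F_\beta\,A(s)\leftrightarrow a\,F_\beta\,A(t)\big),\\
\text{(R2)} & a\,F_\beta\ulcorner\bar x=\bar y\urcorner\leftrightarrow(x=y\to a\in\mathsf P),\\
& a\,F_\beta\ulcorner\bar x\in\mathsf P\urcorner\leftrightarrow(x\in\mathsf P\to a\in\mathsf P),\\
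\text{(R3)} & a\,F_\beta\ulcorner A\to B\urcorner\leftrightarrow\big((a)_0\,T_\beta\,A\wedge(a)_1\,F_\beta\,B\big),\\
\text{(R4)} & a\,F_\beta\ulcorner\forall v\,A\urcorner\leftrightarrow(a)_1\,F_\beta\,A\big(\overline{(a)_0}\big),\\
\text{(R5)} & a\,F_\beta\ulcorner\bar b\,X_\delta\,\bar A\urcorner\leftrightarrow a\,F_\beta\,g(b,A)\qquad(\delta<\beta,\ A\in\mathcal R_\delta),\\
\text{(R6)} & a\,F_\beta\ulcorner\bar b\,X_\alpha\,\bar A\urcorner\leftrightarrow a\,F_\alpha\,g(b,A)\qquad(A\in\mathcal R_\alpha).
\end{array}
$$

These are the axioms RR1–RR10 of [1], regrouped. We have corrected an evident misprint in RR4, where $\vec x\in\mathsf P$ stands for $a\in\mathsf P$.

The theory $\mathsf{RR}^\emptyset$ adds the axiom $\forall x\,(x\notin\mathsf P)$. The theory $\mathsf{RR}^+$ instead adds the *reflection rule*: from $t\,T_\beta\ulcorner A\urcorner$ infer $A$, for closed terms $t$ and $\mathcal L$-sentences $A$.

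Finally, $\mathsf{CT}$ is $\mathsf{RT}_{<1}$. The theory $\mathsf{CR}$ has (P) and (R0)–(R4) for a single pair $F,T$, restricted to $\mathcal L$-sentences. Its extensions $\mathsf{CR}^\emptyset$ and $\mathsf{CR}^+$ are defined as above.

In [1], $\mathsf{CT}$ and $\mathsf{CR}$ omit (C1) and (R1), and state their equation axioms for arbitrary closed terms. The formulations are equivalent. In one direction, replace closed terms by numerals. In the other, derive (C1) or (R1) by induction on $A$.

## 3. The intermediate theory

A *$\beta$-valuation* is a formula $V$ that is compositional on $\mathcal R_\beta$ and satisfies

$$
\begin{array}{lll}
\text{(V0)} & \neg V\ulcorner\bar x\in\mathsf P\urcorner, &\\
\text{(V5)} & V\ulcorner\bar b\,X_\delta\,\bar A\urcorner\leftrightarrow V(g(b,A)) & (\delta<\beta,\ A\in\mathcal R_\delta).
\end{array}
$$

For a given $V$, this condition is a single first-order formula. The theory $\mathsf U$ has unary predicates $V_\beta$ for $\beta<\gamma$. It says that each $V_\beta$ is a $\beta$-valuation, and that

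$$
\text{(V6)}\quad V_\beta\ulcorner\bar b\,X_\alpha\,\bar A\urcorner\leftrightarrow V_\alpha(g(b,A))\qquad(A\in\mathcal R_\alpha).
$$

Put $\rho(A)=r(0,A)$.

**Lemma 1.** *Read $\mathsf P$ as empty outside quotations. The following are provable in $\mathsf{PA}$ with induction for the predicates involved.*

*(a) If $F,T$ satisfy (R0)–(R5) at level $\beta$, then $V(A):\equiv 0\,T\,A$ is a $\beta$-valuation.*

*(b) If $V$ is a $\beta$-valuation, then*
$$a\,F\,A:\equiv V(f(a,A)),\qquad a\,T\,A:\equiv V(r(a,A))$$
*satisfy (R0)–(R5) at level $\beta$. Applied at levels $\alpha$ and $\beta$, these definitions also give (R6) from (V6).*

*(c) If $V$ is a $\beta$-valuation, so is $V\circ\rho$.*

*In particular, $\mathsf U$ defines $\mathsf{RR}^\emptyset$.*

*Proof.* (a) By (R0), for any $a$, the formula $a\,T\,A$ says that $A$ has no refuter. So (R1) and (R5) give (C1) and (V5), while (R2) gives (C2) and (V0). By (R3), $A\to B$ has a refuter exactly when $A$ has none and $B$ has one. By (R4), $\forall v\,A$ has a refuter exactly when some $A(\bar x)$ has one. These are (C3) and (C4).

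(b) Apply $V$ to the defining clauses of $a\in|A|$ and $a\in\|A\|$. Compositionality and (V0) give

$$
\begin{aligned}
V(r(a,A))&\leftrightarrow\forall b\,\neg V(f(b,A)),\\
V(f(a,Q))&\leftrightarrow\neg V(Q)\qquad(Q\text{ of the form }\bar x=\bar y\text{ or }\bar x\in\mathsf P),\\
V(f(a,A\to B))&\leftrightarrow V(r((a)_0,A))\wedge V(f((a)_1,B)),\\
V(f(a,\forall v\,A))&\leftrightarrow V\big(f\big((a)_1,A(\overline{(a)_0})\big)\big).
\end{aligned}
$$

These yield (R0), (R2), (R3) and (R4). Axiom (R1) is (C1) for the formula $\bar a\in\|A(v)\|$.

For (R5), let $A\in\mathcal R_\delta$ and put $B=g(b,A)\in\mathcal R_\delta$. By the definition of $f$, (C1) and (V5),

$$a\,F\ulcorner\bar b\,X_\delta\,\bar A\urcorner\ \leftrightarrow\ V\ulcorner\bar a\,F_\delta\,\bar B\urcorner\ \leftrightarrow\ V(f(a,B))\ \leftrightarrow\ a\,F\,B .$$

The same computation with (V6) gives (R6). Since (P) is trivial for the empty pole, $\mathsf U$ defines $\mathsf{RR}^\emptyset$.

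(c) Apply (b) and then (a). ∎

## 4. $\mathsf U$ and $\mathsf{RT}$ define each other

Both translations in this section fix equations and commute with $\to$ and $\forall$. We give only their remaining atomic clauses. On the right-hand sides of these clauses, $\sigma$, $\tau$, $g$ and the iteration $(k,x)\mapsto\rho^k(x)$ occur as function symbols.

**Lemma 2.** *$\mathsf{RT}$ defines $\mathsf U$.*

*Proof.* Put

$$\sigma(s\in\mathsf P):\equiv\bot,\qquad \sigma(s\,X_\delta\,t):\equiv\mathrm{Tr}_\delta\big(\sigma(g(s,t))\big).$$

Then $\sigma$ maps each $\mathcal R_\delta$ into $\mathcal T_\delta$. The formula $V_\beta:=\mathrm{Tr}_\beta\circ\sigma$ is compositional and satisfies (V0).

Let $\delta<\beta$ and $A\in\mathcal R_\delta$, and put $C=\sigma(g(b,A))\in\mathcal T_\delta$. By (C1),

$$V_\beta\ulcorner\bar b\,X_\delta\,\bar A\urcorner\leftrightarrow\mathrm{Tr}_\beta\ulcorner\mathrm{Tr}_\delta(\bar C)\urcorner .$$

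So (T5) and (T6) for $C$ are (V5) and (V6). ∎

The converse contains the main difficulty. Removing a truth predicate by (T5) leaves $A$, but removing $0\,T_\delta$ by (V5) leaves $\rho A$. We therefore need a translation $\tau$ for which $\tau A$ and $\rho\tau A$ have the same value. For the obvious translation, the atomic case of this claim is the same claim at a lower level. This is what leads to reflexive induction in [1]. We choose $\tau$ so that the atomic case is immediate.

**Lemma 3.** *$\mathsf U$ defines $\mathsf{RT}$.*

*Proof.* With variables $m,n$ not occurring in $t$, put

$$\tau(\mathrm{Tr}_\delta(t)):\equiv\quad t\in\mathcal T_\delta\ \to\ \exists m\,\forall n\ \ 0\,T_\delta\,\rho^{m+n}(\tau(t)).$$

Then $\tau$ maps each $\mathcal T_\delta$ into $\mathcal R_\delta$. Define $\mathrm{Tr}_\beta:=V_\beta\circ\tau$. This is compositional on $\mathcal T_\beta$, so only (T5) and (T6) remain.

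Work in $\mathsf U$ and write $V^k=V_\beta\circ\rho^k$. By Lemma 1(c) and induction on $k$, every $V^k$ is a $\beta$-valuation.

Let $\delta<\beta$, and let $t$ be a closed term with value $A$. If $A\notin\mathcal T_\delta$, then $V^k(\tau\ulcorner\mathrm{Tr}_\delta(t)\urcorner)$ holds for every $k$, because the antecedent is a false equation. If $A\in\mathcal T_\delta$, then every $\rho^j\tau A$ lies in $\mathcal R_\delta$. Compositionality and (V5) for $V^k$ then give

$$
\begin{aligned}
V^k(\tau\ulcorner\mathrm{Tr}_\delta(t)\urcorner)
&\leftrightarrow\exists m\,\forall n\ V^k(\rho^{m+n+1}\tau A)\\
&\leftrightarrow\exists m\,\forall n\ V^{k+m+n+1}(\tau A)\\
&\leftrightarrow V^j(\tau A)\text{ holds for all sufficiently large }j.
\end{aligned}
\tag{1}
$$

*The last condition does not depend on $k$.* Hence the compositional predicates $V^k\circ\tau$ agree on all atomic sentences of $\mathcal T_\beta$. By induction on the number of logical symbols, they agree everywhere:

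$$V_\beta(\rho^k\tau A)\leftrightarrow\mathrm{Tr}_\beta(A)\qquad\text{for all }k\text{ and all }A\in\mathcal T_\beta. \tag{2}$$

Now (1) with $k=0$, together with (2), gives (T5).

For $A\in\mathcal T_\alpha$, apply in turn (2), (V5), (V6), and (2) at level $\alpha$:

$$\mathrm{Tr}_\beta(A)\leftrightarrow V_\beta(\rho\tau A)\leftrightarrow V_\beta\ulcorner 0\,T_\alpha\,\overline{\tau A}\urcorner\leftrightarrow V_\alpha(\rho\tau A)\leftrightarrow\mathrm{Tr}_\alpha(A).$$

Combined with (T5) for $\delta=\alpha$, this gives (T6). ∎

## 5. Realising $\mathsf U$

**Lemma 4.** *If $\mathsf U$ proves an $\mathcal L$-sentence $A$, there is a closed term $s$ such that $\mathsf{RR}\vdash s\,T_\beta\ulcorner A\urcorner$ for each $\beta<\gamma$.*

*Proof.* For each formula $\varphi$ of $\mathsf U$, define formulas $b\dashv\varphi$ ("$b$ refutes $\varphi$") and $a\Vdash\varphi$ ("$a$ realises $\varphi$") of $\mathsf{RR}$:

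$$
\begin{aligned}
b\dashv s=t&:\equiv s=t\to b\in\mathsf P,\\
b\dashv V_\beta(t)&:\equiv b\,F_\beta\,t,\\
b\dashv(\varphi\to\psi)&:\equiv\big((b)_0\Vdash\varphi\big)\wedge\big((b)_1\dashv\psi\big),\\
b\dashv\forall x\,\varphi(x)&:\equiv(b)_1\dashv\varphi((b)_0),\\
a\Vdash\varphi&:\equiv\forall b\,\big((b\dashv\varphi)\to\langle a,b\rangle\in\mathsf P\big).
\end{aligned}
$$

These definitions commute with substitution. By (P), for every term $c$ and every variable $b$ not free in $\varphi$, the theory $\mathsf{RR}$ proves

$$\forall b\,\big((b\dashv\varphi)\to c\in\mathsf P\big)\ \to\ (\lambda b.c\Vdash\varphi). \tag{3}$$

**A calculus for $\mathsf U$.** Take the classical sequent calculus for $\to$ and $\forall$, with cut, the induction rule, and the following initial sequents:

1. all $\mathsf{PA}$-provable sequents consisting only of equations;
2. the sequents $V_\beta\ulcorner\bar x\in\mathsf P\urcorner\Rightarrow{}$;
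3. all sequents $E,\varphi\Rightarrow\psi$, where $E$ is a list of equations and $\mathsf{RR}$ proves that $E$ implies $\forall b\,\big((b\dashv\varphi)\leftrightarrow(b\dashv\psi)\big)$.

This calculus derives every theorem of $\mathsf U$. Types 1 and 3 include $\bot\Rightarrow{}$, the identity and equality axioms, and the basic axioms of arithmetic. Type 2 gives (V0).

Each of (C1)–(C4), (V5) and (V6) has the form $E\to(\varphi\leftrightarrow\psi)$, where $E$ lists its primitive recursive side conditions. In (C1), we first replace the $\Sigma_1$ hypothesis $\mathrm{Eq}(s,t)$ by its matrix, with a new free variable for the existential quantifier. *The assertion that $\varphi$ and $\psi$ have the same refuters is then the correspondingly numbered axiom (R1)–(R6).* For (R3), use (R0) to rewrite $a\,T_\beta\,A$ as $a\Vdash V_\beta(A)$. So both directions of each of these axioms are of type 3.

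**Soundness.** Label the formulas of a sequent by distinct fresh variables, written as superscripts. Say that an $\mathcal L$-term $c$ *witnesses*

$$\varphi_1^{a_1},\dots,\varphi_m^{a_m}\Rightarrow\psi_1^{b_1},\dots,\psi_n^{b_n}$$

if $\mathsf{RR}$ proves that the hypotheses $a_i\Vdash\varphi_i$ and $b_j\dashv\psi_j$ together imply $c\in\mathsf P$. We show by induction on derivations that every derivable sequent has a witness.

Consider an initial sequent. If an antecedent equation with label $e$ is false, then $0$ refutes it, so $\langle e,0\rangle\in\mathsf P$. Terms can be defined by cases on equations, so we may assume that all antecedent equations are true.

- In type 1, take the label of the first true succedent equation.
- In type 2, take $\langle a,x\rangle$, where $a$ is the label. This works because (R2) gives $x\,F_\beta\ulcorner\bar x\in\mathsf P\urcorner$.
- In type 3, take $\langle a,b\rangle$, where $a,b$ label $\varphi,\psi$.

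Weakening and exchange keep the witness, and contraction identifies two labels. The remaining rules are listed below, without side formulas. The first premise has witness $c$, the second has witness $d$, and $e,z$ are fresh.

| Premises | Conclusion | Witness |
|---|---|---|
| $\Rightarrow\varphi^b$ and $\varphi^a\Rightarrow$ | $\Rightarrow$ | $d[a:=\lambda b.c]$ |
| $\varphi^a\Rightarrow\psi^b$ | $\Rightarrow(\varphi\to\psi)^e$ | $c[a:=(e)_0,\ b:=(e)_1]$ |
| $\Rightarrow\varphi(x)^b$ | $\Rightarrow(\forall x\,\varphi)^e$ | $c[x:=(e)_0,\ b:=(e)_1]$ |
| $\Rightarrow\varphi^b$ and $\psi^a\Rightarrow$ | $(\varphi\to\psi)^e\Rightarrow$ | $d[a:=\lambda z.\langle e,\langle\lambda b.c,z\rangle\rangle]$ |
| $\varphi(t)^a\Rightarrow$ | $(\forall x\,\varphi)^e\Rightarrow$ | $c[a:=\lambda z.\langle e,\langle t,z\rangle\rangle]$ |
| $\varphi(x)^a\Rightarrow\varphi(x+1)^b$ | $\varphi(0)^e\Rightarrow\varphi(t)^z$ | $\langle h(t),z\rangle$ |

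In rows 3 and 6, the variable $x$ is not free in the side formulas. We check each row under the hypotheses of its conclusion.

In row 1, $\lambda b.c$ realises $\varphi$ by (3). In rows 2 and 3, the components of the refuter $e$ satisfy the hypotheses of the premise.

In row 4, if $z$ refutes $\psi$, then $\langle\lambda b.c,z\rangle$ refutes $\varphi\to\psi$. In row 5, if $z$ refutes $\varphi(t)$, then $\langle t,z\rangle$ refutes $\forall x\,\varphi$. In both cases, (3) shows that the term substituted for $a$ is the required realiser.

In row 6, define $h$ by primitive recursion, with the other variables as parameters:

$$h(0)=e,\qquad h(x+1)=(\lambda b.c)[a:=h(x)].$$

By (3), $h(x)\Vdash\varphi(x)$ implies $h(x+1)\Vdash\varphi(x+1)$. Induction in $\mathsf{RR}$ gives $h(t)\Vdash\varphi(t)$, so $\langle h(t),z\rangle\in\mathsf P$.

**Conclusion.** If $\mathsf U\vdash A$, then $\Rightarrow A^b$ has a witness $c$. Let $s$ be $\lambda b.c$ with any remaining variables set to $0$. By (3), $\mathsf{RR}$ proves $s\Vdash A$.

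An external induction on $\mathcal L$-formulas $B$, using (R0)–(R4), shows that $\mathsf{RR}$ proves

$$\big(b\dashv B(x_1,\dots,x_n)\big)\leftrightarrow b\,F_\beta\ulcorner B(\bar x_1,\dots,\bar x_n)\urcorner .$$

Hence $\mathsf{RR}\vdash s\,T_\beta\ulcorner A\urcorner$ by (R0). ∎

## 6. Proofs of the theorems

*Proof of Theorem 1.* If $\gamma=0$, reading $\mathsf P$ as empty shows that all three theories are conservative over $\mathsf{PA}$. Let $\gamma>0$.

In $\mathsf{RR}^\emptyset$, the formula $0\,T_\beta\,x$ is compositional by Lemma 1(a). An external induction on formulas therefore gives $0\,T_\beta\ulcorner A\urcorner\leftrightarrow A$ for each $\mathcal L$-sentence $A$. By (R0), $t\,T_\beta\ulcorner A\urcorner$ does not depend on $t$. So $\mathsf{RR}^\emptyset$ is closed under the reflection rule and contains $\mathsf{RR}^+$.

Lemma 1 gives $\mathsf{RR}^\emptyset\leq\mathsf U$. Lemma 4, followed by one application of the reflection rule, gives $\mathsf U\leq\mathsf{RR}^+$. Thus

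$$\mathsf{RR}^+\leq\mathsf{RR}^\emptyset\leq\mathsf U\leq\mathsf{RR}^+ .$$

By Lemmas 2 and 3, $\mathsf U$ and $\mathsf{RT}$ have the same $\mathcal L$-theorems. ∎

*Proof of Theorem 2.* The argument just given, restricted to $\mathcal L$-sentences, shows that $\mathsf{CR}^+\subseteq\mathsf{CR}^\emptyset$. By Theorem 1,

$$\mathsf{CR}^\emptyset\subseteq\mathsf{RR}^\emptyset_{<1}\leq\mathsf{RT}_{<1}=\mathsf{CT}.$$

Finally, in the proof of Lemma 4, keep one level, restrict quoted sentences to $\mathcal L$, and omit (V0), (V5), (V6) and the initial sequents of type 2. The theory being realised is then $\mathsf{CT}$, and only axioms of $\mathsf{CR}$ are used. So for each $\mathcal L$-sentence $A$ provable in $\mathsf{CT}$ there is a closed term $s$ with $\mathsf{CR}\vdash s\,T\ulcorner A\urcorner$. The reflection rule gives $\mathsf{CT}\leq\mathsf{CR}^+$. ∎
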